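\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Cf}{\mathcal C_{\mathrm{flat}}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Vect}{Vec}

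\begin{document}

\title[Flat bimodule connections form a Tannakian category]{A short proof that flat bimodule connections form a Tannakian category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Suijlekom and Winkel attach a fundamental group to a differential graded $*$-algebra whose graded centre has their property Q. Their construction rests on the theorem that flat connections on finitely generated projective bimodules form a neutral Tannakian category. We give a short, self-contained proof of this theorem under the same hypotheses. Property Q is used once, to show that the matrix entries of a non-zero morphism generate the unit ideal. Applied to a morphism itself, this fact shows that the fibre functor is faithful. Applied to its highest non-zero exterior power, it shows that the category is abelian.
\end{abstract}

\maketitle

\section{Introduction}

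Flat vector bundles on a connected manifold correspond to representations of its fundamental group, so Tannaka duality recovers the pro-algebraic completion of that group without any reference to loops. Van Suijlekom and Winkel \cite{SW} turned this into a definition for noncommutative spaces. Their main theorem \cite[Theorem 3.18]{SW} states that the flat bimodule connections over a differential graded $*$-algebra form a neutral Tannakian category, provided that the graded centre satisfies an analytical condition called property Q.

The difficulty is to show that the kernel and cokernel of a morphism $\phi$ are again projective. In \cite{SW} this is done by differentiating the coefficients of the characteristic polynomial of $\phi^*\phi$. The derivatives are controlled by a matrix inequality, which is proved in an appendix by diagonalisation and then transferred to functions on the Gelfand spectrum. The Cayley--Hamilton theorem and two positivity arguments then give a map $\psi$ with $\phi\psi\phi=\phi$. Separate arguments, one using spectra and one using the rank of a vector bundle, handle the endomorphisms of the unit object and the faithfulness of the fibre functor. All this is preceded by an equivalence of categories reducing the problem to the graded commutative case. We know of no other proof in the literature.

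The proof given here replaces these steps by one observation: \emph{the entries of a non-zero morphism generate the unit ideal} (Lemma \ref{lem:unit}). The only inequality it needs is $|f_if_j|\le\sum_k|f_k|^2$. The $r\times r$ minors of $\phi$ are themselves the entries of a morphism, namely the antisymmetrised $r$-th tensor power of $\phi$. Hence the non-zero minors of largest size generate the unit ideal, and the expansion of a bordered determinant gives $\psi$. No determinant is differentiated. The same lemma settles faithfulness and the endomorphisms of the unit at once. The formal part of the theorem is treated in Section \ref{sec:conn} by writing everything in matrices, which also makes the reduction to the graded commutative case unnecessary. The theorem is then proved in Section \ref{sec:tann}. No result of \cite{SW} is assumed.

Several ingredients have earlier sources. From \cite{SW} we keep the aim of solving $\phi\psi\phi=\phi$ and the use of a Grassmann connection to pass to free modules. Lemma \ref{lem:unit} extends to vectors a remark made there for a single function, after the definition of property Q. The construction of a generalised inverse from minors is due to Bhaskara Rao \cite{Rao}; see also \cite{BRP,BR}, where the sum of the squared minors appears, and \cite{DGLQ} for general commutative rings. The idea that a connection preserves Fitting ideals, and thereby forces projectivity, is folklore in differential algebra. For projectivity theorems over simple or locally simple differential rings, see Andr\'e \cite[II.5]{An1}, \cite[Theorem 2.2.1]{An2} and Kedlaya \cite[Proposition 1.2.6]{Ke}. Those theorems do not apply here: already $C^\infty(S^1)$ has property Q, while the functions vanishing to infinite order at a point form a non-zero proper differential ideal. What we add is that property Q controls precisely the ideals that a minor argument needs, and that one lemma then carries the whole theorem.

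\subsubsection*{Notation}
Algebras are unital and over $\mathbb C$. We write $(\Omega\A,d)$ for a differential graded algebra (dga) with $\Omega^0\A=\A$, and $|x|$ for the degree of a homogeneous element in a sign $(-1)^{|x|}$. The letters $\E,\E'$ denote graded $\Omega\A$-bimodules, and \emph{bimodule maps} have degree $0$. Elements of $(\Omega\A)^n$ are columns, and $b_1,\dots,b_n$ is the standard basis. The category of finite-dimensional complex vector spaces is $\Vect$.

\section{Connections in terms of matrices}\label{sec:conn}

In this section $\Omega\A$ is an arbitrary dga. We recall the categories of \cite{SW}, describe them by matrices over the graded centre, and read off that they are rigid tensor categories.

\subsection{Bimodules with a connection}

\begin{definition}
A \emph{connection} on a graded bimodule $\E$ is a $\mathbb C$-linear map $\nabla:\E\to\E$ of degree $1$ such that
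\[
\nabla(x\alpha)=\nabla(x)\alpha+(-1)^{|x|}x\,d\alpha,\qquad
\nabla(\alpha x)=d\alpha\, x+(-1)^{|\alpha|}\alpha\nabla(x)
\]
for homogeneous $x\in\E$ and $\alpha\in\Omega\A$. It is \emph{flat} if $\nabla^2=0$. A \emph{morphism} is a bimodule map that commutes with the connections.
\end{definition}

The kernel and cokernel of a morphism inherit connections, and a bijective morphism is invertible. So the category of \emph{all} graded bimodules with a connection is abelian. We are interested in two of its full additive subcategories.

\begin{definition}
A graded bimodule is \emph{finitely generated projective} (fgp) if it is a direct summand of some $(\Omega\A)^n$ as a graded bimodule. The fgp bimodules with a connection form the category $\C(\Omega\A)$, and those with a flat connection form the category $\Cf(\Omega\A)$.
\end{definition}

\subsection{Matrices over the graded centre}

The \emph{graded centre} $Z=\bigoplus_kZ^k$ is given by
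\[
Z^k=\{z\in\Omega^k\A : z\alpha=(-1)^{k|\alpha|}\alpha z\text{ for all homogeneous }\alpha\in\Omega\A\}.
\]
It is a graded commutative subalgebra, and differentiating the defining relation shows that it is stable under $d$.

\begin{lemma}\label{lem:matrix}
\begin{enumerate}[(i)]
\item The bimodule maps $(\Omega\A)^n\to(\Omega\A)^m$ are the $m\times n$ matrices over $Z^0$. The connections on $(\Omega\A)^n$ are the operators $d+\kappa$ with $\kappa\in M_n(Z^1)$.
\item Call $\F_\kappa=((\Omega\A)^n,d+\kappa)$ a \emph{free object}. A matrix $\phi$ over $Z^0$ is a morphism $\F_\kappa\to\F_\lambda$ if and only if
\begin{equation}\label{eq:hor}
d\phi=\phi\kappa-\lambda\phi.
\end{equation}
\item Every object of $\C(\Omega\A)$ is isomorphic to $e\F_\kappa$ for an idempotent morphism $e$ of a free object.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A right linear map $T$ of degree $k$ is given by a matrix over $\Omega^k\A$. As $\alpha b_j=b_j\alpha$, the rule $T(\alpha x)=(-1)^{k|\alpha|}\alpha T(x)$ holds exactly when the entries lie in $Z^k$. Take $k=0$ for bimodule maps, and take $k=1$ and $T=\nabla-d$ for connections.

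(ii) We have $(d+\lambda)(\phi x)-\phi(d+\kappa)x=(d\phi+\lambda\phi-\phi\kappa)x$.

(iii) Let $(\E,\nabla)$ be an object. Write $(\Omega\A)^n=\E\oplus\E'$, and let $e$ be the projection onto $\E$. Then $(1-e)\circ d$ is a connection on $\E'$. Its direct sum with $\nabla$ is a connection on $(\Omega\A)^n$ that commutes with $e$.
\end{proof}

Thus a morphism $e\F_\kappa\to e'\F_\lambda$ is the same as a morphism $\phi:\F_\kappa\to\F_\lambda$ with $\phi=e'\phi e$. We call this \emph{the matrix} of the morphism. The free object $\F_\kappa$ need not be flat when $e\F_\kappa$ is, which is why we work in $\C(\Omega\A)$ throughout.

\subsection{Tensor products and duals}

By a \emph{rigid tensor category} we mean a symmetric monoidal category in which every object has a dual.

\begin{proposition}\label{prop:rigid}
Under $\otimes_{\Omega\A}$, both $\C(\Omega\A)$ and $\Cf(\Omega\A)$ are $\mathbb C$-linear rigid tensor categories with unit $\one=(\Omega\A,d)$. Tensor products of free objects are free. On free objects, the tensor product of morphisms is the Kronecker product and the symmetry is the flip $b_i\otimes b_j\mapsto b_j\otimes b_i$.
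\end{proposition}

\begin{proof}
\emph{Tensor products.} On $\E\otimes_{\Omega\A}\E'$ put $\nabla(x\otimes y)=\nabla x\otimes y+(-1)^{|x|}x\otimes\nabla y$, as for differential graded bimodules. This is well defined, since $x\alpha\otimes y$ and $x\otimes\alpha y$ are both sent to
\[
\nabla(x)\alpha\otimes y+(-1)^{|x|}x\,d\alpha\otimes y+(-1)^{|x|+|\alpha|}x\alpha\otimes\nabla y.
\]
The two Leibniz rules follow from the left rule for $x$ and the right rule for $y$. The usual associativity and unit maps commute with the connections. In $\nabla^2$ the cross terms cancel, leaving $\nabla^2x\otimes y+x\otimes\nabla^2y$, so flatness is preserved. In the basis $b_i\otimes b_j$, morphisms multiply by the Kronecker product and
\[
\F_\kappa\otimes\F_\lambda=\F_{\kappa\otimes1+1\otimes\lambda}.
\]
In particular $e\F_\kappa\otimes e'\F_\lambda=(e\otimes e')\F_{\kappa\otimes1+1\otimes\lambda}$ is fgp.

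\emph{Symmetry.} The flip is a constant matrix intertwining $\kappa\otimes1+1\otimes\lambda$ with $\lambda\otimes1+1\otimes\kappa$, so it is a morphism by \eqref{eq:hor}. It is natural because $Z^0$ is commutative, and the symmetry axioms are identities between permutation matrices. By naturality it restricts to direct summands of free objects, independently of their presentation, and so defines a symmetry on all of $\C(\Omega\A)$.

\emph{Duals.} Let $\E=e\F_\kappa$. Transposing \eqref{eq:hor} shows that $e\tp$ is an idempotent morphism of $\F_{-\kappa\tp}$. Put $\E^\vee=e\tp\F_{-\kappa\tp}$ and define bimodule maps
\[
\ev:\E^\vee\otimes\E\to\one,\quad x\otimes y\mapsto x\tp y,\qquad\quad
\coev:\one\to\E\otimes\E^\vee,\quad 1\mapsto\sum_ieb_i\otimes e\tp b_i.
\]
For $e=1$ these are constant matrices, and \eqref{eq:hor} reads $\kappa_{ij}-\kappa_{ij}=0$ for each of them. For general $e$ they are obtained from that case by restriction and by composition with $e\otimes e\tp$, respectively. So they are morphisms. The two triangle composites are $y\mapsto ey$ on $\E$ and $x\mapsto e\tp x$ on $\E^\vee$, which are the identity maps. Hence $\E^\vee$ is dual to $\E$.

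Finally, $(d+\kappa)^2$ is the matrix $R_\kappa=d\kappa+\kappa^2$, and it commutes with $e$. The entries of $\kappa$ anticommute, so $R_{-\kappa\tp}=-(R_\kappa)\tp$. If $\E$ is flat, then $R_\kappa e=0$, so $R_{-\kappa\tp}e\tp=-(eR_\kappa)\tp=0$ and $\E^\vee$ is flat.
\end{proof}

\section{The Tannakian property}\label{sec:tann}

In this section we state the analytical hypotheses and draw a single algebraic consequence from them. From it we deduce first that the two categories are abelian, and then that they are neutral Tannakian.

\subsection{Property Q}

We adopt the standing assumptions of \cite[Section 3.1]{SW}. The algebra $\A$ is a dense $*$-subalgebra of a non-zero unital $C^*$-algebra $A$, and $\A\cap A^\times=\A^\times$. Moreover $\Omega\A$ is a \emph{$*$-dga}: the involution of $\A$ extends to a degree-preserving involution with $(\alpha\beta)^*=\beta^*\alpha^*$ and $d(\alpha^*)=(d\alpha)^*$.

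Then $Z$ is stable under $*$, and the closure of $Z^0$ in $A$ is $C(X)$ for a non-empty compact space $X$. Absolute values and inequalities in $Z^0$ refer to functions on $X$. The inverse of a central element is central, so an element of $Z^0$ that is invertible in $A$ is invertible in $Z^0$.

\begin{definition}[{\cite[Definition 3.3]{SW}}]
The graded centre $Z$ has \emph{property Q} if the following holds. Whenever $a,a_1,\dots,a_s\in Z^0$ and $\omega_1,\dots,\omega_s\in Z^1$ satisfy
\[
a\ge0,\qquad |a_i|\le a\ \text{ for all }i,\qquad da=\sum_ia_i\omega_i,
\]
the element $a$ is zero or invertible.
\end{definition}

For the rest of this section we assume that $Z$ has property Q. The next lemma is the only place where this is used.

\begin{lemma}\label{lem:unit}
The entries of a non-zero morphism between free objects generate the unit ideal of $Z^0$.
\end{lemma}

\begin{proof}
List the entries as $f_1,\dots,f_N$. By \eqref{eq:hor} we have $df_i=\sum_jf_j\eta_{ij}$ for some $\eta_{ij}\in Z^1$. The element $a=\sum_if_i^*f_i$ is positive and non-zero, and
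\[
da=\sum_{i,j}\bigl(f_i^*f_j\,\eta_{ij}+f_if_j^*\,\eta_{ij}^*\bigr).
\]
Each coefficient on the right has absolute value $|f_i||f_j|\le a$. By property Q, $a$ is invertible, and so $1=\sum_i(a^{-1}f_i^*)f_i$.
\end{proof}

\subsection{Kernels and cokernels}

We now apply the lemma to an exterior power.

\begin{proposition}\label{prop:inverse}
For every morphism $\phi:\E\to\E'$ in $\C(\Omega\A)$ there is a bimodule map $\psi:\E'\to\E$ with $\phi\psi\phi=\phi$.
\end{proposition}

\begin{proof}
Identify $\phi$ with its matrix $\phi=e'\phi e:\F_\kappa\to\F_\lambda$. It suffices to find a matrix $\psi$ over $Z^0$ with $\phi\psi\phi=\phi$, since we may then replace $\psi$ by $e\psi e'$. We may assume that $\phi\ne0$.

For tuples $I=(i_1,\dots,i_r)$ of row indices and $J=(j_1,\dots,j_r)$ of column indices, with repetitions allowed, put
\[
\phi_{IJ}=(\phi_{i_kj_l})_{k,l=1}^r=U_I\,\phi\,V_J.
\]
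Here $U_I$ and $V_J$ are the matrices of zeros and ones that select these rows and columns. Let $r\ge1$ be the largest length for which some $\det\phi_{IJ}$ is non-zero.

By Proposition \ref{prop:rigid}, each permutation $\sigma\in S_r$ of the tensor factors is a morphism of $\F_\kappa^{\otimes r}$. Therefore
\[
\phi^{\otimes r}\circ\sum_{\sigma\in S_r}\sgn(\sigma)\,\sigma\ :\ \F_\kappa^{\otimes r}\longrightarrow\F_\lambda^{\otimes r}
\]
is a morphism between free objects. Its $(I,J)$ entry is $\sum_\sigma\sgn(\sigma)\prod_k\phi_{i_kj_{\sigma(k)}}=\det\phi_{IJ}$, so it is non-zero. Lemma \ref{lem:unit} gives $c_{IJ}\in Z^0$ with
\begin{equation}\label{eq:one}
\sum_{I,J}c_{IJ}\det\phi_{IJ}=1.
\end{equation}

Now border $\phi_{IJ}$ by any further row $i$ and column $j$ of $\phi$. By the maximality of $r$ the resulting determinant vanishes. Expanding it along the last row and the last column gives
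\[
0=\det\begin{pmatrix}\phi_{IJ}&\phi_{Ij}\\ \phi_{iJ}&\phi_{ij}\end{pmatrix}
=\phi_{ij}\det\phi_{IJ}-\phi_{iJ}\adj(\phi_{IJ})\,\phi_{Ij},
\]
where $\adj$ is the adjugate matrix. As $i$ and $j$ are arbitrary, this says that
\[
\phi\,V_J\adj(\phi_{IJ})\,U_I\,\phi=(\det\phi_{IJ})\,\phi.
\]
By \eqref{eq:one}, the matrix $\psi=\sum_{I,J}c_{IJ}V_J\adj(\phi_{IJ})U_I$ satisfies $\phi\psi\phi=\phi$.
\end{proof}

\begin{theorem}\label{thm:abelian}
The categories $\C(\Omega\A)$ and $\Cf(\Omega\A)$ are abelian. Kernels and cokernels are those of the underlying bimodules, and every short exact sequence splits as a sequence of bimodules.
\end{theorem}

\begin{proof}
Let $\phi$ and $\psi$ be as in Proposition \ref{prop:inverse}. The bimodule maps $\psi\phi$ and $\phi\psi$ are idempotent, with $\ker(\psi\phi)=\ker\phi$ and $\im(\phi\psi)=\im\phi$. So $\ker\phi$ and $\coker\phi$ are isomorphic to direct summands of the bimodules $\E$ and $\E'$, and hence are fgp. Their induced connections are flat if those of $\E$ and $\E'$ are. Both categories are thus full additive subcategories of an abelian category, closed under kernels and cokernels, and so they are abelian. If $\phi$ is surjective then $\phi\psi=1$, which gives the splitting.
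\end{proof}

\subsection{The fibre functor and the fundamental group}

Fix a base point $p\in X$, viewed as a character $p:Z^0\to\mathbb C$. For an fgp bimodule $\E$, let $Z^0(\E)$ consist of the elements of degree $0$ that commute with all of $\Omega\A$. As in \cite{SW}, put
\[
\omega_p(\E)=Z^0(\E)\otimes_{Z^0}\mathbb C.
\]
This is a $\mathbb C$-linear functor of the underlying bimodule. Since $Z^0(e\F_\kappa)=e(Z^0)^n$, it simply evaluates matrices at $p$:
\[
\omega_p(e\F_\kappa)=p(e)\,\mathbb C^n,\qquad\omega_p(\phi)=p(\phi).
\]

Recall from \cite[Definition 2.19]{DM} that a $\mathbb C$-linear abelian rigid tensor category is \emph{neutral Tannakian} if $\End(\one)=\mathbb C$ and it has a \emph{fibre functor}, that is, an exact faithful $\mathbb C$-linear tensor functor to $\Vect$.

\begin{theorem}\label{thm:main}
Let $\Omega\A$ be a $*$-dga whose graded centre has property Q. Then $\Cf(\Omega\A)$ and $\C(\Omega\A)$ are neutral Tannakian categories over $\mathbb C$, and $\omega_p$ is a fibre functor on each of them for every $p\in X$.
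\end{theorem}

\begin{proof}
Both are abelian rigid tensor categories by Proposition \ref{prop:rigid} and Theorem \ref{thm:abelian}.

The natural map $\omega_p(\E)\otimes\omega_p(\E')\to\omega_p(\E\otimes\E')$ induced by $(x,y)\mapsto x\otimes y$ is, on free objects, the standard identification $\mathbb C^n\otimes\mathbb C^m=\mathbb C^{nm}$. There it is an isomorphism compatible with the unit, the associativity and the flip. By naturality the same holds on direct summands, so $\omega_p$ is a tensor functor.

It is exact, because short exact sequences split as sequences of bimodules. It is faithful: if $p(\phi)=0$, then the entries of $\phi$ lie in the proper ideal $\ker p$, so $\phi=0$ by Lemma \ref{lem:unit}. In particular $\omega_p$ embeds the unital $\mathbb C$-algebra $\End(\one)$ in $\End(\mathbb C)=\mathbb C$, whence $\End(\one)=\mathbb C$.
\end{proof}

By Tannaka duality \cite[Theorem 2.11]{DM}, $\Cf(\Omega\A)$ is therefore equivalent to the category of finite-dimensional representations of the affine group scheme of tensor automorphisms of $\omega_p$. This group scheme is the fundamental group $\pi^1(\Omega\A,p)$ of \cite{SW}.

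\section{Conclusion}

We end with two comments on the proof, neither of which is needed for the theorem.

First, it explains why the matrix inequality of \cite[Lemma 3.11]{SW} can be avoided. In Proposition \ref{prop:inverse}, property Q is in effect applied to $\sum_{I,J}|\det\phi_{IJ}|^2$. By the Cauchy--Binet formula this is, up to a non-zero constant, the lowest non-zero coefficient of the characteristic polynomial of $\phi^*\phi$, which is the element inverted in \cite{SW}. Once it is seen as the squared length of a morphism, the required bound on its differential is automatic.

Second, the analytical hypotheses enter only through the conclusion of Lemma \ref{lem:unit} and the existence of a character of $Z^0$. Theorem \ref{thm:main} thus holds for any dga with these two properties, with no involution or norm. In the $C^*$-setting the conclusion of the lemma is also necessary for all the functors $\omega_p$ to be faithful on $\C(\Omega\A)$. Indeed, if they are faithful and $f_1,\dots,f_N$ are the entries of a non-zero morphism, then $\sum_if_i^*f_i$ vanishes nowhere on $X$ and so is invertible in $Z^0$.

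\end{document}
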